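# Subnormal operators are hyperreflexive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every subnormal operator is hyperreflexive, with distance constant at most 4. The same holds for every contraction with isometric $H^\infty$ functional calculus, every commuting family of isometries, and every spherical isometry. The constant is also valid for all weak\*-closed subspaces of the generated algebras. In contrast, the Dirichlet shift is reflexive but not hyperreflexive.

## 1. Introduction

Hilbert spaces are complex and separable, and inner products are linear in the first variable. For a weak\*-closed subspace $\mathcal S\subset B(H)$ and $B\in B(H)$, put
$$\beta(B,\mathcal S)=\sup\{|\langle Bx,y\rangle| : \|x\|,\|y\|\le1,\ \langle Ax,y\rangle=0\text{ for all }A\in\mathcal S\}.$$
For a unital algebra this is the supremum of $\|Q^\perp BQ\|$ over the invariant projections $Q$. Let $\kappa(\mathcal S)$ be the least $C\in[0,\infty]$ such that
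$$\operatorname{dist}(B,\mathcal S)\le C\,\beta(B,\mathcal S)\qquad(B\in B(H)).$$
The space is *hyperreflexive* if $\kappa(\mathcal S)<\infty$. It is then *reflexive*, meaning that $\beta(B,\mathcal S)=0$ implies $B\in\mathcal S$. In particular it is closed in the weak operator topology. A family of operators is called (hyper)reflexive if the unital weakly closed algebra it generates is so.

The *class* $\mathbb A$ consists of the contractions $T$ with no singular unitary summand such that $\|h(T)\|=\|h\|_\infty$ for all $h\in H^\infty$. A *spherical isometry* is a commuting tuple with $\sum_{j=1}^d T_j^*T_j=I$.

### Previous results

Reflexivity was proved for subnormal operators by Olin and Thomson [OT], for the class $\mathbb A$ by Brown and Chevreau [BC], for commuting isometries by Bercovici [B2], and for spherical isometries by Didas [Di]. To our knowledge, hyperreflexivity has remained open for all four classes. The main known cases are these.

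- Normal operators are hyperreflexive (Rosenoer [Ro]).
- The unilateral shift is hyperreflexive with constant at most 19 (Davidson [Da]). Kliś and Ptak [KP] improved this to 13, and proved that quasinormal operators are hyperreflexive.
- Every single isometry has constant at most 95 (Fuller and Kennedy [FK]).
- Algebras with property $X_{0,1}$ have constant at most 3 (Bercovici [B3]). This covers the subclass $\mathbb A_{\aleph_0}$ of $\mathbb A$, which contains the Bergman shift but not the unilateral shift. It also covers algebras whose commutant contains two isometries with orthogonal ranges.

### New results

**Theorem A.** *Let $\mathcal A$ be the unital weak\*-closed algebra generated by one of the following:*

1. *a subnormal operator;*
2. *a contraction of class $\mathbb A$;*
3. *a commuting family of isometries;*
4. *a spherical isometry.*

*Then $\kappa(\mathcal S)\le4$ for every weak\*-closed subspace $\mathcal S\subset\mathcal A$, including $\mathcal A$ itself.*

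In particular, the bounds 13 and 95 both drop to 4. We do not claim that 4 is optimal. The next result shows that the theorem does not extend to 2-isometries.

**Theorem B.** *Multiplication by $z$ on the Dirichlet space is reflexive but not hyperreflexive.*

### Method

The plan comes from Jaëck and Power's proof that free semigroupoid algebras of finite graphs are hyperreflexive [JP]. They separate the pieces governed by Bercovici's theorem from those governed by Davidson's theorem. They then glue linked pieces by testing an operator on graph subspaces, which compare a vector with a copy of it [JP, Proposition 2.12].

A contraction of class $\mathbb A$ need not split into such pieces, so we split the spectrum of its unitary dilation instead. On one part, Bercovici's argument with asymptotically orthogonal copies applies. On the other parts we use Toeplitz averaging, as Davidson does. There the copies are orthogonal on one side only, and the graph test has to be replaced by an explicit rational perturbation (Lemma 4). Independent random phases glue the parts together.

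We also borrow successive approximation from Scott Brown [Br], and the use of the residual parts of the dilation from the theory of dual algebras (see [Ch, CEP]).

## 2. The transfer property

Let $\mathcal A\subset B(H)$ be a weak\*-closed subspace, with predual $\mathcal A_*$. Write $[x\otimes y]\in\mathcal A_*$ for the functional $A\mapsto\langle Ax,y\rangle$, and put
$$N(x,y)=\tfrac12(\|x\|^2+\|y\|^2).$$

**Definition.** The space $\mathcal A$ has the *transfer property* if the following hold.

**(T1)** Every $\psi\in\mathcal A_*$ with $\|\psi\|<\delta$ equals $[x\otimes y]$ for some $x,y$ of norm at most $20\sqrt\delta$.

**(T2)** Let $B\in B(H)$, pairs $(x_i,y_i)_{i=1}^r$ in $H$, and $\varepsilon>0$ be given, and put $x_0=y_0=0$. Then there are finitely valued random pairs $(X_i,Y_i)_{i=0}^r$ in $H$ such that, for every outcome,
$$[X_i\otimes Y_i]=0\quad(1\le i\le r),\qquad [X_0\otimes Y_0]=\sum_i[x_i\otimes y_i],\tag{1}$$
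and moreover, with all sums taken over $0\le i\le r$,
$$\|\mathbb EX_i-x_i\|<\varepsilon,\qquad\|\mathbb EY_i-y_i\|<\varepsilon\qquad(0\le i\le r),\tag{2}$$
$$\sum_i\mathbb E\,N(X_i,Y_i)<4\sum_iN(x_i,y_i)+\varepsilon,\tag{3}$$
$$\Big|\sum_i\mathbb E\langle BX_i,Y_i\rangle-\sum_i\langle Bx_i,y_i\rangle\Big|<\varepsilon.\tag{4}$$

**Lemma 1.** *If $\mathcal A$ has the transfer property, then $\kappa(\mathcal S)\le4$ for every weak\*-closed subspace $\mathcal S\subset\mathcal A$.*

*Proof.* Fix $B$, and let $\rho$ be a weak\*-continuous functional on $B(H)$ of norm at most 1 that vanishes on $\mathcal S$. By duality it suffices to show that $|\rho(B)|\le4\beta(B,\mathcal S)$.

Write $\rho(A)=\sum_{i\ge1}\langle Ax_i,y_i\rangle$ with $\sum N(x_i,y_i)\le1$. Given $\delta>0$, choose $r$ with $\sum_{i\ge r}N(x_i,y_i)<\delta$. By (T1), we can replace the pairs with $i\ge r$ by one pair, renamed $(x_r,y_r)$, that induces the same functional on $\mathcal A$ and has $N(x_r,y_r)\le400\delta$. The resulting finite sum still vanishes on $\mathcal S$. Its value at $B$ is within $401\delta\|B\|$ of $\rho(B)$.

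Apply (T2). By (1), every value of every pair $(X_i,Y_i)$ annihilates $\mathcal S$. Hence $|\langle BX_i,Y_i\rangle|\le\beta(B,\mathcal S)N(X_i,Y_i)$. By (3) and (4),
$$|\rho(B)|\le401\delta\|B\|+\varepsilon+\beta(B,\mathcal S)\big(4(1+400\delta)+\varepsilon\big).$$
Let $\delta,\varepsilon\to0$. ∎

**Lemma 2.** *The transfer property passes to countable $\ell^\infty$-direct sums $\bigoplus_j\mathcal A_j\subset B(\bigoplus_j H_j)$.*

*Proof.* The predual is the $\ell^1$-sum of the preduals, and $[x\otimes y]=([x^j\otimes y^j])_j$. For (T1), choose $\delta_j>\|\psi_j\|$ with $\sum\delta_j\le\delta$, and factor each $\psi_j$.

For (T2), suppose first that there are finitely many summands. Apply (T2) in each summand to the compression of $B$, with a small tolerance, making the random choices independently. Add the resulting vectors. Conditions (1)–(3) follow at once, and the diagonal terms in (4) are controlled. For $j\ne l$, independence gives
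$$\mathbb E\langle BX_i^j,Y_i^l\rangle=\langle B\,\mathbb EX_i^j,\mathbb EY_i^l\rangle.$$
By (2), this is as close to $\langle Bx_i^j,y_i^l\rangle$ as we wish. This proves (4).

In general, truncate the given vectors to finitely many summands, so that the discarded pairs have total $N$-value less than $\delta$. Apply the finite case with tolerance $\varepsilon/2$. By (T1), the discarded functional is represented by a pair in the remaining summands with norms at most $20\sqrt\delta$. Add this nonrandom pair to $(X_0,Y_0)$. Then (1) holds, and (2)–(4) hold if $\delta$ is small enough. ∎

The proof of the next lemma uses the familiar averaging over signs (cf. [Ro]).

**Lemma 3.** *A maximal abelian von Neumann algebra has the transfer property.*

*Proof.* Realize it as $L^\infty(\nu)$ acting on $L^2(\nu)$. Every $f\in L^1(\nu)$ equals $a\bar b$ with $|a|=|b|=|f|^{1/2}$, which gives (T1).

For (T2), factor $\sum x_i\bar y_i=a\bar b$ in this way. Take successively finer finite partitions $\mathcal P_n$ that generate the algebra. Let $s=\sum_{E\in\mathcal P_n}s_E1_E$, with independent uniform signs $s_E$, and put
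$$X_i=(1+s)x_i,\quad Y_i=(1-s)y_i\quad(i\ge1),\qquad X_0=sa,\quad Y_0=sb.$$
Since $s^2=1$ and $\mathbb Es=0$, conditions (1)–(3) hold. With $B_n=\sum_{E\in\mathcal P_n}1_EB1_E$, the difference in (4) is
$$\langle B_na,b\rangle-\sum_i\langle B_nx_i,y_i\rangle.$$
Every weak\* cluster point of $(B_n)$ commutes with $L^\infty(\nu)$, and so belongs to it. The difference therefore tends to zero. ∎

## 3. The main construction

### 3.1. Models

Let $(\Omega,\mu)$ be a standard probability space, and let $K$ be a closed $L^\infty(\mu)$-invariant subspace of $L^2(\mu;\ell^2)$. For $x,y\in K$, write $x\cdot y\in L^1(\mu)$ for the pointwise inner product and $|x|$ for the pointwise norm.

Let $H\subset K$ be a closed subspace, with projection $P$. Let $\mathfrak A\subset L^\infty(\mu)$ be a weak\*-closed subspace on which the map $h\mapsto Ph|_H$ is isometric, and let $\mathcal A$ be its image. By the Krein–Šmulian theorem, $\mathcal A$ is weak\* closed and $\mathcal A_*=L^1(\mu)/\mathfrak A_\perp$. Write $[f]$ for the class of $f\in L^1(\mu)$. Then $[x\otimes y]=[x\cdot y]$ for $x,y\in H$. *Convergence of classes always means norm convergence.*

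We call these data a *model* if there is a measurable partition $\Omega=F_+\cup F_-\cup F_0$ with the following properties. Nothing is required of a null piece, and such a piece is ignored in the constructions below.

**The one-sided pieces.** For each sign there are a vector $e=e_\pm\in K$ with $|e|=1_{F_\pm}$ and nonempty finite indexed families $\Theta_L=\Theta_L^\pm$, $L\ge1$, of unimodular functions. They satisfy the following for all $b\in L^2(\mu)$ and $x\in H$, where limits are taken as $L\to\infty$, uniformly in $\theta\in\Theta_L$.

- **(M1)** $\operatorname{dist}(\theta^kbe,H)\to0$ for each $k\ge1$.
- **(M2)** $[(\theta be)\cdot x]\to0$ for the sign $+$, and $[x\cdot(\theta be)]\to0$ for the sign $-$.
- **(M3)** $[x\cdot be]=[x\cdot P(be)]$ for the sign $+$, and $[be\cdot x]=[P(be)\cdot x]$ for the sign $-$.
- **(M4)** For each $B\in B(K)$, every weak\* cluster point of $B_L^\pm=|\Theta_L|^{-1}\sum_{\theta\in\Theta_L}\bar\theta B\theta$ commutes with $L^\infty(\mu)$.

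**The two-sided piece.**

- **(M5)** For each $f\in L^1(F_0)$ there are $u_k,v_k\in1_{F_0}K$, whose distances to $H$ tend to zero, such that
$$\limsup_k N(u_k,v_k)\le\|f\|_1,\qquad [u_k\cdot v_k]\to[f],$$
and such that $[u_k\cdot a]\to0$ and $[a\cdot v_k]\to0$ for every $a\in K$.

Fix a model for the rest of this section.

### 3.2. The one-sided perturbation

Fix a sign, vectors $x,y\in H$, and $g\in L^1(F_\pm)$. Put $\xi=x\cdot e$ for the sign $+$, and $\xi=y\cdot e$ for the sign $-$. For $\theta\in\Theta_L$ and $\omega\in\mathbb T$, let $w=\omega\theta$. On the set $\{g\ne0\}$ define
$$\alpha=(|\xi|^2+|g|)^{1/2}$$
and
$$
\begin{aligned}
&p=w\alpha e, &&q=\frac{w\bar g}{\alpha+w\bar\xi}\,e &&\text{for the sign }+,\\
&p=\frac{wg}{\alpha+w\bar\xi}\,e, &&q=w\alpha e &&\text{for the sign }-.
\end{aligned}\tag{5}
$$
Off this set, $\alpha$, $p$, $q$ and all quotients by $\alpha$ are defined to be zero. For expectations, $\theta\in\Theta_L$ and $\omega\in\mathbb T$ are uniform and independent.

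**Lemma 4.** *The vectors $p,q\in1_{F_\pm}K$ depend continuously on $\omega$, and the following hold.*

1. *$|p|,|q|\le(\alpha+|\xi|)1_{\{g\ne0\}}$.*
2. *As $L\to\infty$, uniformly in $\theta$ and $\omega$, the distances from $p$ and $q$ to $H$ tend to zero, and*
$$[x\cdot q+p\cdot y+p\cdot q]\to[g].$$
3. *$\mathbb Ep=\mathbb Eq=0$ and $\mathbb EN(p,q)\le\|g\|_1+\frac12\|\xi\|_2^2$.*
4. *If $B_L^\pm\to B^\pm$ weak\* along a subsequence, then along that subsequence*
$$\mathbb E\langle Bp,q\rangle\to\int(B^\pm e\cdot e)\,g\,d\mu.$$

The limit in part 4 is linear in $g$ and does not depend on $x$ or $y$. This will produce the cancellation needed for (4).

*Proof.* Consider the sign $+$. On $\{g\ne0\}$ we have $|\xi|<\alpha$, so
$$q=\sum_{k\ge1}w^kb_ke,\qquad b_k=\frac{\bar g}{\alpha}\Big(-\frac{\bar\xi}{\alpha}\Big)^{k-1}.$$
On that set,
$$\sum_k|b_k|=\frac{|g|}{\alpha-|\xi|}=\alpha+|\xi|,\qquad \sum_k|b_k|^2=\frac{|g|^2}{\alpha^2-|\xi|^2}=|g|.\tag{6}$$
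This gives part 1. Since $\alpha+|\xi|\in L^2$, dominated convergence shows that the series converges in $K$, uniformly in $\omega$, $\theta$ and $L$. Continuity in $\omega$ follows. So does the assertion about distances to $H$, by (M1).

The key identity is
$$(x+p)\cdot q=(\xi+w\alpha)\,\frac{\bar wg}{\alpha+\bar w\xi}=g.$$
Also $[p\cdot y]\to0$ by (M2). This proves part 2.

Integration in $\omega$ gives $\mathbb Ep=\mathbb Eq=0$. By (6), $\mathbb E\|q\|^2=\|g\|_1$, while $\|p\|^2\le\|\xi\|_2^2+\|g\|_1$. This proves part 3.

Only the term $k=1$ survives when $\langle Bp,q\rangle$ is integrated in $\omega$. Thus
$$\mathbb E\langle Bp,q\rangle=\langle B_L^+(\alpha e),(\bar g/\alpha)e\rangle.$$
By (M4) and truncation of $\alpha$, we have $B^+(\alpha e)=\alpha B^+e$. Part 4 follows.

For the sign $-$, expand $p$ in the same series, with $g$ in place of $\bar g$. The key identity becomes
$$p\cdot(y+q)=\frac{wg}{\alpha+w\bar\xi}\,(\bar\xi+\bar w\alpha)=g.$$
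Now $[x\cdot q]\to0$ by (M2), and $\mathbb E\langle Bp,q\rangle=\langle B_L^-((g/\alpha)e),\alpha e\rangle$. The rest is unchanged. ∎

For example, in $H^2$ take $x=y=e=1$, $g=-1$ and $w=\omega z^n$. Then $x+p=1+\sqrt2w$ and $y+q=(1+w/\sqrt2)^{-1}$. Their pointwise inner product is $\sqrt2w$, which annihilates $H^\infty$.

### 3.3. Exact factorization near a given pair

**Lemma 5.** *Let $x,y\in H$ and $\psi\in\mathcal A_*$ satisfy $\|\psi-[x\otimes y]\|<\delta$. Then $\psi=[x'\otimes y']$ for some $x',y'\in H$ with $\|x'-x\|,\|y'-y\|\le20\sqrt\delta$.*

*Proof.* We first show how to add $[f]$ to $[x\otimes y]$, with arbitrarily small error, when $f\ne0$ is supported in one piece.

Suppose $f\in L^1(F_+)$. Put $\xi=x\cdot e$ and $G=\{|\xi|^2>|f|\}$, and let $b=1_G\bar f/\bar\xi$. Then $\|b\|_2\le\|f\|_1^{1/2}$ and $x\cdot be=1_Gf$. By (M3), the vector $y_1=y+P(be)$ satisfies
$$[x\otimes y_1]=[x\otimes y]+[1_Gf].$$
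Apply Lemma 4 to $(x,y_1)$ and $g=1_{\Omega\setminus G}f$. On $\{g\ne0\}$ we have $|\xi|^2\le|g|$, so $\|p\|,\|q\|\le(1+\sqrt2)\|f\|_1^{1/2}$. For large $L$, the functional of the pair $(x+Pp,\,y_1+Pq)$ is as close as we wish to $[x\otimes y]+[f]$. Each vector has moved by at most $4\|f\|_1^{1/2}$.

If $f\in L^1(F_-)$, put $\xi=y\cdot e$ and define $G$ as before. Replace $x$ by $x+P(be)$, where $b=1_Gf/\bar\xi$, and apply Lemma 4 in the same way. The same bound results.

If $f\in L^1(F_0)$, use $(x+Pu_k,\,y+Pv_k)$ from (M5). For large $k$, each vector moves by at most $2\|f\|_1^{1/2}$.

Now write $\psi-[x\otimes y]=[f]$ with $\|f\|_1<\delta$, and treat the three pieces of $f$ in succession. This moves each vector by at most $10\sqrt\delta$, and we can make the remaining error less than $\delta/4$. Iterate. The vectors converge in norm, and each moves in total by at most $10\sqrt\delta\sum_{n\ge0}2^{-n}=20\sqrt\delta$. ∎

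### 3.4. Gluing the three pieces

**Theorem 6.** *The space $\mathcal A$ of a model has the transfer property.*

*Proof.* Lemma 5 with $x=y=0$ gives (T1).

Fix the data of (T2), and regard $B$ as the operator $PBP$ on $K$. Put $N_i=N(x_i,y_i)$ and $f_i=x_i\cdot y_i$, so that $\|f_i\|_1\le N_i$. Define
$$g_i=-f_i\quad(1\le i\le r),\qquad g_0=\sum_{i=1}^rf_i.$$
Then $\sum_{i=0}^rg_i=0$. Condition (1) asks that $[X_i\otimes Y_i]=[x_i\cdot y_i+g_i]$ for $0\le i\le r$. For $\sigma\in\{+,-,0\}$, write $f_i^\sigma=1_{F_\sigma}f_i$ and $g_i^\sigma=1_{F_\sigma}g_i$.

Let $0<\eta<1$. Implied constants below may depend on the fixed data, but not on $\eta$ or $L$.

*Step 1: the piece $F_0$.* By (M5), choose $u_i,v_i\in1_{F_0}K$ successively for $i=1,\dots,r$. Choose them within $\eta$ of $H$, with $N(u_i,v_i)\le\|f_i^0\|_1+\eta$, and so that each of
$$[u_i\cdot v_i-f_i^0],\quad[u_i\cdot y_i],\quad[x_i\cdot v_i],\quad[u_i\cdot v_l],\quad[u_l\cdot v_i]\qquad(1\le l<i)$$
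has norm less than $\eta$. With independent uniform signs $s_1,\dots,s_r$, put
$$p_i^0=s_iu_i,\quad q_i^0=-s_iv_i\quad(i\ge1),\qquad p_0^0=\sum_{i=1}^r s_iu_i,\quad q_0^0=\sum_{i=1}^r s_iv_i.$$
For every outcome and every $0\le i\le r$,
$$\big\|[x_i\cdot q_i^0+p_i^0\cdot y_i+p_i^0\cdot q_i^0-g_i^0]\big\|=O(\eta).\tag{7}$$
Since $\mathbb E\langle Bp_0^0,q_0^0\rangle=\sum_{i=1}^r\langle Bu_i,v_i\rangle$, we also have
$$\sum_{i=0}^r\mathbb E\langle Bp_i^0,q_i^0\rangle=0.\tag{8}$$

*Step 2: the pieces $F_\pm$.* Pass to a subsequence of $L$ along which both $B_L^+$ and $B_L^-$ converge weak\*. For $0\le i\le r$, let $(p_i^\pm,q_i^\pm)$ be given by (5) for the data $x_i,y_i,g_i^\pm$. Since $\sum_ig_i^\pm=0$, part 4 of Lemma 4 gives
$$\sum_{i=0}^r\mathbb E\langle Bp_i^\pm,q_i^\pm\rangle\to0.\tag{9}$$

*Step 3: adding the perturbations.* Make the random choices for the three pieces independently, and put
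$$\tilde X_i=x_i+\sum_\sigma p_i^\sigma,\qquad\tilde Y_i=y_i+\sum_\sigma q_i^\sigma.$$
These vectors have norm $O(1)$, by part 1 of Lemma 4. Perturbations belonging to different pieces have disjoint supports, so their pointwise inner products vanish. By (7) and part 2 of Lemma 4, for large $L$ all values of $\tilde X_i$ and $\tilde Y_i$ lie within $O(\eta)$ of $H$ and satisfy
$$\big\|[\tilde X_i\cdot\tilde Y_i]-[x_i\cdot y_i+g_i]\big\|=O(\eta).\tag{10}$$

The three perturbations are independent and have mean zero. Hence $\mathbb E\tilde X_i=x_i$ and $\mathbb E\tilde Y_i=y_i$, and
$$\mathbb E\langle B\tilde X_i,\tilde Y_i\rangle=\langle Bx_i,y_i\rangle+\sum_\sigma\mathbb E\langle Bp_i^\sigma,q_i^\sigma\rangle.$$
By (8) and (9), we can fix a large $L$ for which the error in (4) is less than $\eta$.

Likewise, $\mathbb EN(\tilde X_i,\tilde Y_i)=N_i+\sum_\sigma\mathbb EN(p_i^\sigma,q_i^\sigma)$. For $i\ge1$, part 3 of Lemma 4 bounds this by
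$$N_i+\tfrac12\|x_i\|^2+\tfrac12\|y_i\|^2+\|f_i\|_1+\eta\le3N_i+\eta.$$
For $i=0$, since $x_0=y_0=0$, the bound is
$$\|g_0^+\|_1+\|g_0^-\|_1+\sum_{i=1}^r\|f_i^0\|_1+r\eta\le\sum_{i=1}^rN_i+r\eta.$$
The total is at most $4\sum_iN_i+2r\eta$.

*Step 4: making the identities exact.* Round the two phase variables $\omega$ to a finite subset of $\mathbb T$, fine enough that each vector changes by at most $\eta$. Then apply $P$. This gives finitely valued random pairs in $H$ that still satisfy (10). Apply Lemma 5 to each value to obtain pairs $(X_i,Y_i)$ satisfying (1) exactly.

For every outcome, $\|X_i-\tilde X_i\|$ and $\|Y_i-\tilde Y_i\|$ are $O(\sqrt\eta)$. All norms are $O(1)$, so (2)–(4) hold when $\eta$ is small enough. ∎

## 4. Proof of Theorem A

By Lemma 1, it suffices in each case to find a space with the transfer property that contains the algebra.

We use the following standard fact. A closed $L^\infty$-invariant subspace $R\subset L^2(\mu;\ell^2)$ has a *support* $F$, the smallest set modulo null sets outside which all its elements vanish. Moreover, $R$ contains a vector $e$ with $|e|=1_F$. To construct $e$, take a dense sequence in $R$ and, at each point, normalize the first term that does not vanish there.

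### 4.1. Contractions of class $\mathbb A$

Let $T\in\mathbb A$. We need two known results.

**The unitary dilation** [NF, Chapters II and III]. The minimal unitary dilation of $T$ can be realized as multiplication by $z$ on a closed $L^\infty$-invariant subspace $K\subset L^2(\mathbb T;\ell^2)$, with Lebesgue measure. We have $h(T)=Ph|_H$ for $h\in H^\infty$, and $K=D_-\oplus H\oplus D_+$, where
$$zD_+\subset D_+,\qquad \bar zD_-\subset D_-,\qquad\bigcap_{n\ge0}z^nD_+=\bigcap_{n\ge0}z^{-n}D_-=\{0\}.$$
In particular, $D_+$ and $H\oplus D_+$ are invariant under $H^\infty$.

**The factorization theorem** (Bercovici [B1]; see also Chevreau [Ch]). For every $\psi\in L^1/H_0^1$ and $\varepsilon>0$ there are $x,y\in H$ with $[x\cdot y]=\psi$ and $\|x\|\|y\|\le\|\psi\|+\varepsilon$.

**Proposition 7.** *With $\mathfrak A=H^\infty$, these data form a model. Hence $\{h(T):h\in H^\infty\}$ has the transfer property.*

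*Proof.* Define
$$R_+=K\ominus\overline{\bigcup_{m\ge0}z^{-m}D_+},\qquad R_-=K\ominus\overline{\bigcup_{m\ge0}z^mD_-}.$$
These subspaces reduce multiplication by $z$, so they are $L^\infty$-invariant. Put
$$F_+=\operatorname{supp}R_+,\qquad F_-=(\operatorname{supp}R_-)\setminus F_+,\qquad F_0=\mathbb T\setminus(F_+\cup F_-).$$
Choose $e_\pm\in R_\pm$ with $|e_\pm|=1_{F_\pm}$, and let $\Theta_L^\pm=\{z^{\pm n}:L\le n<2L\}$.

*(M1).* If $a\in R_+$, then $z^na\perp D_+$. The component of $z^na$ in $D_-$ has the same norm as the projection of $a$ onto $z^{-n}D_-$, and this tends to zero. So $\operatorname{dist}(z^na,H)\to0$. In the same way, $\operatorname{dist}(z^{-n}a,H)\to0$ for $a\in R_-$.

*(M2).* For each $f\in L^1$, approximation by trigonometric polynomials gives $[z^nf]\to0$. This covers both signs.

*(M3).* If $a\in R_+$, then $a-Pa\in D_-$, which is orthogonal to $hx$ for $h\in H^\infty$ and $x\in H$. If $a\in R_-$, then $h(a-Pa)\in D_+$, which is orthogonal to $H$.

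*(M4).* We have $\|\bar zB_L^\pm z-B_L^\pm\|\le2\|B\|/L$. So cluster points commute with $z$, and hence with $L^\infty$.

*(M5).* First note that
$$\|[z^{-n}g]\|\to\|g\|_1\qquad(g\in L^1).\tag{11}$$
Indeed, $\|[z^{-n}g]\|\ge|\int tg|$ for every trigonometric polynomial $t$ of degree at most $n$ with $\|t\|_\infty\le1$, and trigonometric polynomials norm $L^1$.

Let $f\in L^1(F_0)$. We may assume $\|f\|_1=1$. By the factorization theorem, choose $x_k,y_k\in H$ with
$$[x_k\cdot y_k]=[z^{-2k}f],\qquad\|x_k\|^2=\|y_k\|^2\le1+1/k.$$
Since $H_0^1$ is an $H^\infty$-module,
$$[h\,(x_k\cdot y_k)]=[hz^{-2k}f]\qquad(h\in H^\infty).\tag{12}$$
It follows that $[T^kx_k\otimes y_k]=[x_k\otimes T^{*k}y_k]=[z^{-k}f]$. By (11), the four norms $\|x_k\|$, $\|y_k\|$, $\|T^kx_k\|$ and $\|T^{*k}y_k\|$ all tend to 1. Since $T^kx_k=Pz^kx_k$ and $T^{*k}y_k=Pz^{-k}y_k$, we obtain
$$\operatorname{dist}(z^kx_k,H)\to0,\qquad\operatorname{dist}(z^{-k}y_k,H)\to0.\tag{13}$$

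Next let $h$ be an outer function with modulus 1 on $F_0$ and $1/2$ elsewhere. By (11), the norm of the class in (12) tends to 1. This norm is at most $\|hx_k\|\|y_k\|$, and also at most $\|x_k\|\|hy_k\|$. Since $\|ha\|^2=\|a\|^2-\frac34\|1_{\mathbb T\setminus F_0}a\|^2$ for $a\in K$, we obtain
$$\|1_{\mathbb T\setminus F_0}x_k\|\to0,\qquad\|1_{\mathbb T\setminus F_0}y_k\|\to0.\tag{14}$$

Put $u_k=1_{F_0}z^kx_k$ and $v_k=1_{F_0}z^{-k}y_k$. By (13) and (14), their distances to $H$ tend to zero, and $N(u_k,v_k)\to1$. By (14), and (12) applied to $z^{2k}$, we have $[u_k\cdot v_k]\to[f]$.

Finally, let $a\in K$ and $a_0=1_{F_0}a$. Then $u_k\cdot a=z^kx_k\cdot a_0$ and $a\cdot v_k=a_0\cdot z^{-k}y_k$, and $a_0$ is orthogonal to both $R_+$ and $R_-$.

- Since $a_0\perp R_-$, we can approximate $a_0$ by vectors $z^md$ with $d\in D_-$. For $k\ge m$ we have $[z^kx_k\cdot z^md]=0$, because $H\oplus D_+$ is $H^\infty$-invariant. Thus $[u_k\cdot a]\to0$.
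- Since $a_0\perp R_+$, we can approximate $a_0$ by vectors $z^{-m}d$ with $d\in D_+$. For $k\ge m$ we have $[z^{-m}d\cdot z^{-k}y_k]=0$, because $D_+$ is $H^\infty$-invariant. Thus $[a\cdot v_k]\to0$.

This verifies (M5), and Theorem 6 applies. ∎

This proves Theorem A(2).

### 4.2. Subnormal operators

We use the structure theorem of Sarason [Sa] and Conway–Olin [CO]; see also [Co].

> The unital weak\*-closed algebra generated by a subnormal operator is the image of $L^\infty(\nu)\oplus H^\infty(G)$ under an isometric algebra isomorphism that is a weak\* homeomorphism. Here $\nu$ is a finite measure and $G$ is a bounded open set with simply connected components. Either summand may be absent.

Mapping each component conformally onto the disc, we obtain such an isomorphism
$$\Phi:L^\infty(\nu)\oplus\bigoplus_{j\ge1}H^\infty\longrightarrow\mathcal A,$$
with at most countably many summands. The units of the summands map to contractive idempotents, hence to orthogonal projections. These are mutually orthogonal and sum to $I$. Therefore $H=H_0\oplus\bigoplus_{j\ge1} H_j$ and $\Phi=\Phi_0\oplus\bigoplus_{j\ge1}\Phi_j$.

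The map $\Phi_0$ is a unital contractive representation of a commutative C\*-algebra, so it is a \*-representation. Its range lies in a maximal abelian von Neumann algebra $\mathcal M\subset B(H_0)$.

For $j\ge1$, put $T_j=\Phi_j(z)$. This contraction has no singular unitary summand. Otherwise that summand would have a nonzero spectral subspace for some compact Lebesgue-null set $E\subset\mathbb T$. By Fatou's theorem there is a function $h$ in the disc algebra with $h=1$ on $E$ and $|h|<1$ elsewhere. Then $h^n\to0$ weak\*, while $\Phi_j(h^n)$ is the identity on that subspace. This contradicts weak\* continuity.

By weak\* density of the polynomials, $\Phi_j(h)=h(T_j)$ for all $h\in H^\infty$. Hence $T_j\in\mathbb A$, and
$$\mathcal A\subset\mathcal M\oplus\bigoplus_{j\ge1}\{h(T_j):h\in H^\infty\}.$$
The right side has the transfer property by Lemmas 2 and 3 and Proposition 7. This proves Theorem A(1).

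### 4.3. Commuting isometries

A countable strongly dense subfamily generates the same weak\*-closed algebra. So we may assume that the family is a sequence $V_1,V_2,\dots$, with repetitions allowed. Below, $s$ and $t$ are finitely supported multi-indices with nonnegative entries.

The family has a commuting unitary extension [NF, Chapter I]. By the spectral theorem, the minimal such extension is multiplication by the coordinates $z_j$ on a closed $L^\infty$-invariant subspace $K\subset L^2(\mu;\ell^2)$. Here $\mu$ is a probability measure on $\Omega=\mathbb T^{\mathbb N}$, the algebra $L^\infty(\mu)$ acts faithfully on $K$, and $\bigcup_sz^{-s}H$ is dense in $K$.

Let $H_u=\bigcap_tV^tH$. Then $z_jH_u=H_u$ for all $j$, so $H_u$ is $L^\infty$-invariant. Put $K_p=K\ominus H_u$ and $H_p=H\ominus H_u$. Then $\bigcup_sz^{-s}H_p$ is dense in $K_p$.

Let $F=\operatorname{supp}K_p$. Since $1_{\Omega\setminus F}K\subset H_u$, we have a reducing decomposition
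$$H=1_{\Omega\setminus F}K\oplus1_FH.$$
On the first summand the $V_j$ are commuting unitaries, so they lie in a maximal abelian von Neumann algebra. By Lemmas 2 and 3, it suffices to treat the second summand. Restricting $\mu$ to $F$ and normalizing, we may assume that $K_p$ has full support.

Let $\mathfrak A=\{h\in L^\infty(\mu):hH\subset H\}$. This is a weak\*-closed unital algebra containing every $z_j$. Restriction to $H$ is isometric on $\mathfrak A$, because $\|hz^{-s}x\|=\|hx\|$ for $x\in H$.

Take $F_+=\Omega$ and $F_-=F_0=\emptyset$. Choose $e\in K_p$ with $|e|=1$, and put
$$\Theta_L=\big(z_1^{t_1}\cdots z_L^{t_L}\ :\ L\le t_1,\dots,t_L<2L\big).$$
The exponents in $\Theta_L$ eventually dominate any fixed multi-index.

Condition (M1) follows from the density of $\bigcup_s z^{-s}H$. Condition (M3) holds because $H$ is $\mathfrak A$-invariant. Condition (M4) follows from $\|\bar z_jB_L^+z_j-B_L^+\|\le2\|B\|/L$ for $j\le L$.

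For (M2), approximate $be\in K_p$ by vectors $z^{-s}a$ with $a\in H_p$. Let $x\in H$, with component $x_p$ in $H_p$. The space $H_p=H\cap K_p$ is $\mathfrak A$-invariant. Hence, for $t\ge s$ and $h\in\mathfrak A$,
$$|\langle hz^{t-s}a,x\rangle|=|\langle ha,(V^{t-s})^*x_p\rangle|\le\|h\|_\infty\|a\|\,\|(V^{t-s})^*x_p\|.$$
The last factor is the norm of the projection of $x_p$ onto $V^{t-s}H$. These subspaces decrease to $H_u$, so this factor tends to zero. This gives (M2).

We have a model, and Theorem 6 proves Theorem A(3).

### 4.4. Spherical isometries

By Athavale [At], a spherical isometry has a commuting normal extension $Z$ with joint spectrum in the unit sphere. Let $\mu$ be a scalar spectral measure for $Z$, and let $P^\infty(\mu)$ be the weak\* closure of the polynomials in $L^\infty(\mu)$. By Aleksandrov's theory of inner functions, $P^\infty(\mu)$ is the weak\*-closed linear span of its unimodular elements; see [DE].

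The map $h\mapsto h(Z)|_H$ is weak\* continuous on $P^\infty(\mu)$, and it sends the unimodular elements to commuting isometries. So the algebra of the spherical isometry is generated by commuting isometries. Theorem A(4) therefore follows from Theorem A(3). ∎

## 5. Proof of Theorem B

The Dirichlet space $\mathcal D$ has norm $\|f\|_{\mathcal D}^2=\sum_{n\ge0}(n+1)|\hat f(n)|^2$. Let $M$ be multiplication by $z$, so that $\|M\|=\sqrt2$. Let $\mathcal W$ be the unital weakly closed algebra generated by $M$.

Reflexivity is standard. If an operator leaves all $M$-invariant subspaces invariant, then the kernel functions are eigenvectors of its adjoint, so it is a multiplier. Every multiplier is the weak operator limit of its Fejér means.

Put $p_k=z^k/\sqrt{k+1}$ and define $B_kf=f(0)p_k$. Every $A\in\mathcal W$ commutes with $M$, so
$$1\le\|zp_k\|_{\mathcal D}=\|(MB_k-B_kM)1\|_{\mathcal D}\le2\sqrt2\,\|B_k-A\|.$$
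Thus $\operatorname{dist}(B_k,\mathcal W)\ge1/(2\sqrt2)$. On the other hand,
$$\beta(B_k,\mathcal W)=\sup_{\|f\|_{\mathcal D}\le1}|f(0)|\operatorname{dist}(p_k,\mathbb C[z]f).$$
It remains to show that this tends to zero.

Suppose not. Then there are $c>0$ and, along a subsequence of $k$, vectors $f_k$ in the unit ball of $\mathcal D$ with
$$|f_k(0)|\ge c,\qquad\operatorname{dist}(p_k,\mathbb C[z]f_k)\ge c.$$
The inclusion $\mathcal D\subset H^2$ is compact, so we may assume that $f_k\to f$ in $H^2$. Since $f(0)\ne0$, the function $f$ is nonzero almost everywhere on $\mathbb T$. Hence there is a trigonometric polynomial $t$ with $\|1-tf\|_2<c/2$.

Put $g_k=1-tf_k$. The sums $\sum_n|n||\hat g_k(n)|^2$ are bounded by a constant $C$ depending only on $t$. For large $k$, the function $p_kt$ is an analytic polynomial, and therefore
$$c^2\le\|p_k-p_ktf_k\|_{\mathcal D}^2=\sum_n\frac{k+n+1}{k+1}|\hat g_k(n)|^2\le\|g_k\|_2^2+\frac C{k+1}.$$
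The right side tends to $\|1-tf\|_2^2<c^2/4$, a contradiction. ∎
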